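# A short computation of the structure group of a fake lens space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macko and Wegner computed the simple structure group of every fake lens space of dimension at least 5. We give a short proof of their theorem that treats all orders $N$ of the fundamental group together and assumes none of the previously known cases. The main calculation reduces to de Moivre's formula and the identity $\binom N{2j+1}=\frac N{2j+1}\binom{N-1}{2j}$.

## 1. Introduction

A *fake lens space* is the quotient of $S^{2d-1}$ by a free topological action of a finite cyclic group. We write $\mathcal S(W)$ for the simple topological structure set of a closed manifold $W$, with Ranicki's abelian group structure.

**Theorem** (Macko–Wegner [MW2, Theorem 1.2]). *Let $L$ be a fake lens space of dimension $2d-1\ge5$ whose fundamental group has order $N=2^KM\ge 2$, with $K\ge0$ and $M$ odd. Put $c=\lfloor (d-1)/2\rfloor$. Then*

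$$\mathcal S(L)\;\cong\;\mathbb Z^r\oplus\big(\mathbb Z/2^{\min(K,1)}\big)^c\oplus\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,2i)},$$

*where $r=\lfloor N/2\rfloor$ if $d$ is even and $r=\lfloor (N-1)/2\rfloor$ if $d$ is odd.*

**Previous proofs.** The case of odd $N$ is due to Wall [W1, §14E], and Davis and Lück reproved it for odd primes [DL, Remark 10.15]. The case $N=2$ is due to Wall [W1, §14D] and López de Medrano [LdM]. Macko and Wegner settled $N=2^K$ in the 47-page paper [MW1], whose main technical result is the calculation of the kernel of the $\rho$-invariant on normal invariants. In [MW2] they obtained the general case by combining that result with Wall's. To my knowledge this is the only existing proof for general $N$. The later work [BMNR] on higher structure sets follows the same scheme.

**What is new.** The main new ingredient is Lemma 1. It describes the kernel in terms of a single polynomial $P(y)$, the minimal polynomial of $\chi-2+\chi^{-1}$ in the reduced representation ring. For even $N$, the substitution $y=4v$ turns $P$ into $2N$ times a unit of $\mathbb Z_{(2)}[v]/(v^c)$. Dividing by this unit makes the problem diagonal. At odd primes only the constant term of $P$ matters.

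This one lemma replaces the kernel calculation of [MW1], Wall's odd-order classification, and the argument in [MW2, §5] that combines them. It also gives generators of the torsion in closed form.

Two reductions shorten the topological part. A comparison with $BG$ reduces everything to the scalar action, so we need neither the homotopy classification nor other linear actions. Lemma 2 reduces odd $d$ to even $d$, so we need no formula for $\rho$ when $d$ is odd.

The framework is that of Wall and Macko–Wegner. From them I take the use of the $\rho$-invariant, fake complex projective spaces and suspension, and the idea of counting orders at odd primes. Structure groups of classifying spaces are also used in [DL].

## 2. Background

Let $G\subset S^1$ be the group of $N$-th roots of unity, and put

$$V=\mathbb Q[\chi]/(1+\chi+\dots+\chi^{N-1}),\qquad f=\frac{1+\chi}{1-\chi}\in V.$$

We regard elements of $V$ as functions on $G\setminus\{1\}$, with $\chi(\zeta)=\zeta$. The units of $V$ are the elements that vanish nowhere. The involution $\bar\chi=\chi^{-1}$ has eigenspaces $V^+$ and $V^-$, of dimensions $\lfloor N/2\rfloor$ and $\lfloor (N-1)/2\rfloor$. They contain the full lattices

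$$\Lambda^\pm=\{4(x\pm\bar x):x\in\mathbb Z[\chi]\}.$$

We use the following four standard facts, which are also taken as background in [MW1, MW2]. Other sign conventions change the formulas for $\rho$ only by overall signs, which do not affect the proof.

**(F1) Surgery theory.** Let $\mathbb L$ be the 1-connective quadratic $L$-spectrum of $\mathbb Z$. The group $\pi_j\mathbb L$ is $\mathbb Z$ for $j=4,8,\dots$, is $\mathbb Z/2$ for $j=2,6,\dots$, and is zero otherwise. For a connected space $W$ there is a natural exact sequence

$$H_{n+1}(W;\mathbb L)\to L^s_{n+1}(\pi_1W)\to\mathbb S_{n+1}(W)\to H_n(W;\mathbb L)\to L^s_n(\pi_1W),$$

and there is a similar one for pairs. For a closed oriented $n$-manifold with $n\ge5$ this is the surgery exact sequence [R2, Theorem 18.5]. In that case $\mathcal S(W)=\mathbb S_{n+1}(W)$, and the normal invariant is a homomorphism

$$\eta:\mathcal S(W)\to\mathcal N(W)=H^0(W;\mathbb L)\cong H_n(W;\mathbb L).$$

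Pulling back structures along a circle or disc bundle $p$ is a homomorphism $p^!$, and $\eta p^!=p^*\eta$ ([R1, §7.2], [R2, §21]). There is a natural isomorphism of groups [TW]

$$\mathcal N(W)_{(2)}\cong\bigoplus_{j\ge1}H^{2j}(W;\pi_{2j}\mathbb L)_{(2)}.\tag{1}$$

**(F2) Wall groups of cyclic groups.** Let $L$ be a fake lens space of dimension $2d-1\ge5$ with fundamental group $G$, and let $\varepsilon=(-1)^d$. The multisignature identifies the reduced Wall group $\widetilde L^s_{2d}(G)$ with $\Lambda^\varepsilon$ ([W2], [HT]). The surgery sequence becomes

$$0\to\Lambda^\varepsilon\xrightarrow{\ \partial\ }\mathcal S(L)\xrightarrow{\ \eta\ }\widetilde{\mathcal N}(L)\to0.$$

Here $\widetilde{\mathcal N}(L)\subset\mathcal N(L)$ is the kernel of the surgery obstruction. It has index 2 if $d$ and $N$ are both even, and index 1 otherwise [W1, §14E].

For a structure $a=[L'\to L]$, let $\rho(a)\in V^\varepsilon$ be the difference of the Atiyah–Singer $\rho$-invariants of $L'$ and $L$. This function satisfies $\rho(a+\partial\lambda)=\rho(a)+\lambda$ [P, Theorem 2.3]. We do not assume that it is additive.

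**(F3) Complex projective spaces** ([W1, §14C]). The splitting invariants $s_{2j}$ are the surgery obstructions of the restrictions to $\mathbb CP^j$. They give an isomorphism $\mathcal N(\mathbb CP^n)\cong\bigoplus_{j=1}^n\pi_{2j}\mathbb L$. For $n\ge3$, the map $\eta$ identifies $\mathcal S(\mathbb CP^n)$ with the summand $\{s_{2n}=0\}$.

For the circle bundle $p:S^{4c+3}/G\to\mathbb CP^{2c+1}$ and $x\in\mathcal S(\mathbb CP^{2c+1})$, the $G$-signature theorem gives [W1, Theorems 14C.4 and 14E.8]

$$\rho(p^!x)=8\sum_{i=1}^c s_{4i}(x)\,f^{2c-2i}(f^2-1).\tag{2}$$

**(F4) Suspension** ([W1, §14A]). Joining universal covers with the $G$-space $S^1$ defines a function $\Sigma:\mathcal S(S^{2d-1}/G)\to\mathcal S(S^{2d+1}/G)$. It satisfies

$$\rho(\Sigma a)=f\rho(a),\qquad \operatorname{res}\eta(\Sigma a)=\eta(a),$$

where $\operatorname{res}$ is restriction of normal invariants.

## 3. The algebra

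Put $u=(\chi-2+\chi^{-1})/4$. This is a unit of $V$, and $f^2=1+u^{-1}$.

Let $v$ be an indeterminate and put $y=4v$, so that $\mathbb Z[y]\subset\mathbb Z[v]$. The substitution $v\mapsto u$ maps $\mathbb Z[y]$ onto the subring $R=\mathbb Z[\chi+\chi^{-1}]$ of $V$. Its kernel is generated by the monic polynomial $P\in\mathbb Z[y]$ with simple roots

$$y=-4\sin^2(k\pi/N),\qquad 1\le k\le m:=\lfloor N/2\rfloor.$$

With $e=\gcd(2,N)$, we have

$$P=e\sum_{0\le j<N/2}\binom N{2j+1}v^j(1+v)^{m-j}.\tag{3}$$

To see this, set $v=-\sin^2\theta$. By de Moivre's formula the sum is $\sin N\theta/\sin\theta$ for odd $N$, and $\cos\theta\,\sin N\theta/\sin\theta$ for even $N$. So the right side of (3) has the required roots. Its leading term is $e2^{N-1}v^m=y^m$, which proves (3).

The ring $R$ is spanned by $1$ and the elements $\chi^k+\chi^{-k}$. The group $\frac14\Lambda^+$ is spanned by $2$ and the same elements. For odd $N$ we have $1=-\sum_{k=1}^m(\chi^k+\chi^{-k})$. Hence

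$$\Lambda^+=\begin{cases}4R&\text{if $N$ is odd},\\ \{4x:x\in R,\ x(-1)\text{ is even}\}&\text{if $N$ is even}.\end{cases}\tag{4}$$

Fix $c\ge1$ and let $B=\mathbb Z[v]/(v^c)$. Represent its elements by polynomials of degree less than $c$, and define the subgroup

$$J=\{b\in B:8u^{-c}b(u)\in\Lambda^+\}.$$

**Lemma 1.**

*(a) The group $B/J$ is finite, and its odd part has order $M^c$.*

*(b) If $N$ is even, then $J_{(2)}\supset2^KB_{(2)}$ and $J_{(2)}/2^KB_{(2)}\cong\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,2i)}$.*

*Proof.* If $N$ is even, then $u(-1)=-1$, so $2u^{-c}b(u)$ takes an even integer value at $-1$. By (4), for either parity of $N$,

$$b\in J\iff 2u^{-c}b(u)\in R\iff 2\cdot4^c\,b(u)\in(4u)^cR.$$

The polynomial $2\cdot4^cb$ lies in $\mathbb Z[y]$, because $\deg b<c$. Since $R=\mathbb Z[y]/(P)$, the last condition says that this polynomial lies in the ideal $(y^c,P)$ of $\mathbb Z[y]$. Let

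$$A=\mathbb Z[y]/(y^c)=\bigoplus_{j=0}^{c-1}\mathbb Z\cdot4^jv^j\ \subset B.$$

We have shown that

$$J=\{b\in B:2\cdot4^c\,b\in PA\}.\tag{5}$$

(a) Multiplication by $P$ on $A$ is triangular, with diagonal entries $P(0)=eN$. So $A/PA$ has order $(eN)^c$. By (5), multiplication by $2\cdot4^c$ embeds $B/J$ in $A/PA$. This embedding becomes onto after inverting 2, which proves (a).

(b) Localize everything at 2. By (3) and the identity $\binom N{2j+1}=\frac N{2j+1}\binom{N-1}{2j}$,

$$P=2NU,\qquad U=\sum_{0\le j<N/2}\frac1{2j+1}\binom{N-1}{2j}v^j(1+v)^{m-j}.\tag{6}$$

The denominators are odd and $U(0)=1$, so $U$ is a unit of $B_{(2)}$. Thus (5) becomes

$$J_{(2)}=U\cdot\{b\in B_{(2)}:4^cb\in NA_{(2)}\}=U\cdot\Big\{\sum_{i=1}^cb_iv^{c-i}:\ b_i\in\mathbb Z_{(2)},\ 4^ib_i\in2^K\mathbb Z_{(2)}\Big\}.$$

Multiplication by $U$ maps $2^KB_{(2)}$ onto itself. So $J_{(2)}$ contains $2^KB_{(2)}$, and the quotient is isomorphic to

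$$\bigoplus_{i=1}^c\ker\big(4^i:\mathbb Z/2^K\to\mathbb Z/2^K\big)\cong\bigoplus_{i=1}^c\mathbb Z/2^{\min(K,2i)}.\qquad\square$$

**Lemma 2.** *Multiplication by $f$ is injective on $V^-$. For $w\in V^-$, we have $w\in\Lambda^-$ if and only if $fw\in\Lambda^+$.*

*Proof.* The only possible zero of $f$ is $-1$, and every element of $V^-$ vanishes there. This gives injectivity. It remains to show that $f\Lambda^-=fV^-\cap\Lambda^+$.

Each $\chi^k-\chi^{-k}$ is an $R$-multiple of $\chi-\chi^{-1}$, and $(\chi-\chi^{-1})x=\chi x-\overline{\chi x}$ for $x\in R$. Hence $\Lambda^-=4(\chi-\chi^{-1})R$, and

$$f\Lambda^-=4(\chi+2+\chi^{-1})R.$$

Suppose $N$ is odd. Setting $v=-1$ in (3) shows that $P=\pm1$ at $y=-4$. So $\chi+2+\chi^{-1}$, the image of $y+4$, is a unit of $R$. Thus $f\Lambda^-=\Lambda^+$ by (4).

Suppose $N$ is even. By the factor theorem, $f\Lambda^-$ consists of the elements of $4R$ that vanish at $-1$. By (4), these are the elements of $\Lambda^+$ that vanish at $-1$. Every element of $fV^-$ vanishes at $-1$, so the claim follows. $\square$

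## 4. Proof of the theorem

We begin with a consequence of (F2). The group $\mathcal N(L)$ is finite, because $L$ is an odd-dimensional rational homology sphere. Suppose that $\rho$ is additive on $\mathcal S(L)$. Then it induces a homomorphism

$$\bar\rho_L:\widetilde{\mathcal N}(L)\to V^\varepsilon/\Lambda^\varepsilon.$$

Since $\rho\partial$ is the identity of $\Lambda^\varepsilon$, the map $\eta$ restricts to an isomorphism $\ker\rho\cong\ker\bar\rho_L$. The image of $\rho$ is torsion-free and contains $\Lambda^\varepsilon$ with finite index, so it is free of rank $r$. Hence, whenever $\rho$ is additive,

$$\mathcal S(L)\cong\operatorname{im}\rho\oplus\ker\bar\rho_L\cong\mathbb Z^r\oplus\ker\bar\rho_L.\tag{7}$$

### Step 1. Reduction to the scalar action

A fake lens space $L$ is orientable, since a fixed-point-free self-map of $S^{2d-1}$ has degree 1. The classifying map $L\to BG$ is $(2d-1)$-connected, and $\pi_j\mathbb L=0$ for $j<2$. The Atiyah–Hirzebruch spectral sequence therefore gives $H_k(BG,L;\mathbb L)=0$ for $k\le2d+1$. So $H_k(L;\mathbb L)\to H_k(BG;\mathbb L)$ is an isomorphism for $k\le2d$. By (F1) and the five lemma,

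$$\mathcal S(L)\cong\mathbb S_{2d}(BG).$$

The right side does not depend on the action. It therefore suffices to treat, for each $c\ge1$, the two quotients by scalar multiplication

$$X=S^{4c+3}/G\quad(d=2c+2),\qquad Y=S^{4c+1}/G\subset X\quad(d=2c+1).$$

### Step 2. Normal invariants

Put $C=\mathcal S(\mathbb CP^{2c+1})$. We prove two statements.

1. *The map $\eta p^!:C\to\widetilde{\mathcal N}(X)$ is onto, and it induces an isomorphism $C/2^KC\cong\widetilde{\mathcal N}(X)_{(2)}$. The odd part of $\widetilde{\mathcal N}(X)$ has order at most $M^c$.*
2. *The map $\operatorname{res}:\widetilde{\mathcal N}(X)\to\mathcal N(Y)$ is injective.*

Consider $p:S^{2n+1}/G\to\mathbb CP^n$. For $1\le j\le n$ and any coefficient group $\pi$, the induced map on $H^{2j}(-;\pi)$ is the reduction $\pi\to\pi/N\pi$. The Atiyah–Hirzebruch spectral sequence for $H^*(\mathbb CP^n;\mathbb L)$ is concentrated in even degrees, so it collapses. Comparing the two spectral sequences shows that $p^*$ is onto on normal invariants. The $E_2$-term also shows that the odd part of $\mathcal N(S^{2n+1}/G)$ has order at most $M^{\lfloor n/2\rfloor}$. By (1), $p^*$ induces an isomorphism

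$$\mathcal N(\mathbb CP^n)\otimes\mathbb Z/2^K\cong\mathcal N(S^{2n+1}/G)_{(2)}.\tag{8}$$

By (F3), $\mathcal N(\mathbb CP^{2c+1})=C\oplus\mathbb Z/2$. Surjectivity of $p^*$ and (8) show that the image of $C$ in $\mathcal N(X)$ has index $\gcd(2,N)$. This image lies in $\widetilde{\mathcal N}(X)$, which has the same index by (F2). So the two are equal, and statement 1 follows.

By (F3), restriction $C\to\mathcal N(\mathbb CP^{2c})$ is an isomorphism. Hence, by (8), $\operatorname{res}$ is injective on the 2-primary part of $\widetilde{\mathcal N}(X)$. On the other hand, $X$ is obtained from $Y$ by attaching cells of dimensions $4c+2$ and $4c+3$. Since $\pi_{4c+2}\mathbb L=\mathbb Z/2$ and $\pi_{4c+3}\mathbb L=0$, the kernel of $\operatorname{res}$ is a 2-group. This proves statement 2.

### Step 3. Even $d$

For $x\in C$ put

$$b_x=\sum_{i=1}^cs_{4i}(x)\,v^{i-1}(1+v)^{c-i}\in B.$$

The polynomials $v^{i-1}(1+v)^{c-i}$ have lowest terms $1,v,\dots,v^{c-1}$, so they form a basis of $B$. Thus $b_x$ and the invariants $s_{4i-2}(x)$ identify $C$ with $B\oplus(\mathbb Z/2)^c$. Since $f^2=(1+u)/u$, formula (2) and (F2) give

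$$\rho(p^!x+\partial\lambda)=8u^{-c}b_x(u)+\lambda.\tag{9}$$

By Step 2, the homomorphism $p^!+\partial:C\oplus\Lambda^+\to\mathcal S(X)$ is onto. The right side of (9) is additive in $(x,\lambda)$. Therefore $\rho$ is additive on $\mathcal S(X)$, and (7) applies.

Formula (9) also identifies the image of $\bar\rho_X$ with $B/J$, in such a way that the composite

$$B\oplus(\mathbb Z/2)^c=C\longrightarrow\widetilde{\mathcal N}(X)\xrightarrow{\ \bar\rho_X\ }B/J$$

is the projection.

The odd part of $B/J$ has order $M^c$ by Lemma 1(a), and the odd part of $\widetilde{\mathcal N}(X)$ has order at most $M^c$. So $\ker\bar\rho_X$ has no odd torsion. If $K=0$, the 2-primary part $C/2^KC$ of $\widetilde{\mathcal N}(X)$ is zero, and hence $\ker\bar\rho_X=0$. If $K\ge1$, the 2-primary part is $B/2^KB\oplus(\mathbb Z/2)^c$, and hence

$$\ker\bar\rho_X\cong J_{(2)}/2^KB_{(2)}\oplus(\mathbb Z/2)^c.$$

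Lemma 1(b) and (7) now give the theorem for $X$.

### Step 4. Odd $d$

We first recall why $\Sigma:\mathcal S(Y)\to\mathcal S(X)$ is additive, following [MW1, §3.3]. Write $X=E\cup F$, where

$$E=(S^{4c+1}\times D^2)/G,\qquad F=(D^{4c+2}\times S^1)/G\simeq S^1.$$

Both maps in

$$\mathbb S_{4c+4}(X)\longrightarrow\mathbb S_{4c+4}(X,F)\longleftarrow\mathbb S_{4c+4}(E,\partial E)$$

are isomorphisms. For the first, $\mathbb S_k(S^1)=0$ for $k\ge3$ by Shaneson's splitting of the Wall groups of $\mathbb Z$. For the second, use excision and the fact that $E\subset X$ and $\partial E\subset F$ induce isomorphisms on $\pi_1$. By the definition of the join, $\Sigma a$ is the union of a structure on $(F,\partial F)$ and the pullback of $a$ along the disc bundle $E\to Y$. So these isomorphisms identify $\Sigma$ with the disc bundle transfer, which is additive by (F1).

It follows from Step 3 that $f\rho(a)=\rho(\Sigma a)$ is additive in $a\in\mathcal S(Y)$. Multiplication by $f$ is injective on $V^-$ by Lemma 2. So $\rho$ is additive on $\mathcal S(Y)$, and (7) applies to $Y$.

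The map $\operatorname{res}:\widetilde{\mathcal N}(X)\to\mathcal N(Y)=\widetilde{\mathcal N}(Y)$ is injective by Step 2. It sends $\eta(\Sigma a)$ to $\eta(a)$ by (F4), so it is an isomorphism. By Lemma 2,

$$\bar\rho_Y(\eta(a))=0\iff\rho(a)\in\Lambda^-\iff f\rho(a)\in\Lambda^+\iff\bar\rho_X(\eta(\Sigma a))=0.$$

Thus $\ker\bar\rho_Y\cong\ker\bar\rho_X$. Step 3 and (7) give the theorem for $Y$. By Step 1, the proof is complete. $\blacksquare$

## 5. Two complements

**Generators of the torsion.** Let $N$ be even. The normal invariant embeds the torsion subgroup of $\mathcal S(X)$ in $B/2^KB\oplus(\mathbb Z/2)^c$. By the proof of Lemma 1(b), its image is the direct sum of $(\mathbb Z/2)^c$ and the cyclic groups generated by

$$2^{\max(K-2i,0)}\,v^{c-i}\,U\qquad(1\le i\le c),$$

with $U$ as in (6). Restriction gives generators for $Y$.

For example, take $N=8$ and $c=2$. Then $P=(y+4)(y+2)(y^2+4y+2)$, which equals $16(1+11v)$ in $B$. The two generators are $2v$, of order 4, and $1+11v$, of order 8.

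**The free summand.** For the scalar action, we proved that $\rho$ is a homomorphism whose kernel is the torsion subgroup, so the free summand is identified with $\operatorname{im}\rho$. The same description holds for every fake lens space, as in [MW2, Corollary 1.3]. Indeed, Crowley and Macko proved that $\rho$ is additive for every closed oriented manifold of odd dimension at least 5 with a map to $BG$ [CM, Theorem 1.1 and Remark 1.7], so (7) always applies. Their result was not used in the proof of the theorem.
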